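\documentclass{amsart}
\usepackage{amssymb}
\title{Equivariant K-theory of Boutet de Monvel's algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}

\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\cqd}{\hfill$\Box$\medskip}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\Sc}{\check{\mathbb S}}
\newcommand{\Si}{\dot{\mathbb S}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\KG}{KK^{\mathcal G}}
\newcommand{\ac}{{\mathfrak A}}
\newcommand{\kc}{{\mathfrak K}}
\newcommand{\hc}{{\mathfrak H}}
\newcommand{\jc}{{\mathfrak J}}
\newcommand{\mc}{{\mathfrak M}}
\newcommand{\pc}{{\mathfrak P}}
\newcommand{\tc}{{\mathfrak T}}
\newcommand{\wc}{{\mathfrak W}}
\newcommand{\diag}{\operatorname{diag}}
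\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\begin{abstract}
Let $\Sigma$ be the C$^*$-algebra of symbols of Boutet de Monvel's calculus on a compact manifold $X$ with boundary. We show that $\Sigma$ is equivariantly KK-equivalent to an explicit commutative algebra, for every locally compact group of diffeomorphisms of $X$, and also for partial actions and for families. Neither an invariant metric nor amenability is required. The known formula $K_i(\Sigma)\simeq K_i(C(X))\oplus K_{1-i}(C_0(T^*\dot X))$ is replaced by a six-term sequence, whose connecting map is an Euler class. If $X$ is connected with nonempty boundary, the formula survives for all actions of free groups. If $X$ has no handles of index above $\dim X-k$, it survives for families over a base of dimension less than $2k$, and this bound is optimal for every $k$. For finite groups we compute the rank by which it fails. We also classify elliptic problems with shifts and reduce their index to the interior, without the hypotheses of isometry, amenability and polynomial growth made in earlier work.
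\end{abstract}
\maketitle

\section{Introduction}

\subsection{Boutet de Monvel's algebra and its symmetries}
Throughout, $X$ is a compact smooth manifold of dimension $n\geq2$, with boundary $\partial X$ and interior $\dot X$. The classical operators of order and class zero in Boutet de Monvel's calculus \cite{B,G,RS} are matrices
\[
\begin{pmatrix}P_++G&K\\T&R\end{pmatrix}
\quad\text{acting on}\quad \hc=L^2(X)\oplus L^2(\partial X).
\]
Here $P_+$ is a truncated pseudodifferential operator with the transmission property, $G$, $K$ and $T$ are singular Green, Poisson and trace operators, and $R$ is pseudodifferential on $\partial X$. We use half-densities, and normalize orders as in \cite{RS,MSS1}. We write $\ac$ for the norm closure of this algebra and $\kc$ for the compact operators.

For connected $X$ with nonempty boundary,
\begin{equation}\label{formula}
K_i(\ac/\kc)\simeq K_i(C(X))\oplus K_{1-i}(C_0(T^*\dot X)),\qquad i=0,1.
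\end{equation}
Melo, Nest and Schrohe \cite{MNS} proved this for $i=1$, and for $i=0$ when the K-theory of $\partial X$ has no torsion. Melo, Schick and Schrohe \cite{MSS1} removed that restriction.

A diffeomorphism $\phi$ of $X$ induces a unitary $T_\phi$ on $\hc$ which normalizes $\ac$. We ask what becomes of \eqref{formula} when such symmetries are taken into account. There are three basic situations, each described by a groupoid $\G$.
\begin{itemize}
\item[(I)] A second countable locally compact group $\Gamma$ acts through a continuous homomorphism $\Gamma\to\Diff(X)$, and $\G=\Gamma$.
\item[(II)] A countable group $\Gamma$ acts partially, by diffeomorphisms between open subsets of $X$, and $\G$ is the transformation groupoid. Crossed products by $\G$ are then partial crossed products by $\Gamma$.
\item[(III)] $Z\to B$ is a bundle with fiber $X$ and structure group $\Diff(X)$ over a compact metrizable space. Here $\G=B$ has only units, and $\ac$ and $\kc$ stand for algebras of continuous families.
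\end{itemize}
In (I) and (II), for discrete $\Gamma$, the crossed product of $\ac/\kc$ contains the symbols of boundary value problems with shifts, $\sum_gA_gT_g$.

\subsection{The symbol algebra}\label{symb}
The algebra $\ac/\kc$ depends only on linear data, and so the three cases can be treated together. Let $\G$ be a second countable locally compact Hausdorff groupoid with a Haar system. Fix
\begin{itemize}
\item a second countable locally compact Hausdorff $\G$-space $Z$, and a closed invariant subset $\partial Z$, with complement $\dot Z$;
\item a real $\G$-vector bundle $E\to Z$ of rank at least two;
\item an oriented line subbundle $N\subset E|_{\partial Z}$, such that $\G$ preserves $N$ and its orientation.
\end{itemize}
In (I) and (II), $Z=X$, $E=T^*X$, and $N$ is the conormal bundle, oriented inwards. In (III) we take these bundles along the fibers. All bundle projections are denoted by $\pi$.

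Let $\Sp$ and $\Sp'$ be the bundles of rays in $E$ and in $E'=E|_{\partial Z}/N$. Let $\Sc$ be obtained from $\Sp$ by identifying the two rays of $N$ over each point of $\partial Z$. We put $\Si=\Sp|_{\dot Z}$ and $\Sc_\partial=\Sc|_{\partial Z}$. Choose a metric on $E$, not necessarily invariant. Let $\nu$ be the positive unit vector of $N$, and identify $\Sp'$ with the unit vectors orthogonal to $N$. The map $(\xi',t)\mapsto\R_+(\xi'+t\nu)$ gives a decomposition
\[
\Sc_\partial=(\Sp'\times\R)\sqcup\partial Z .
\]
For $a\in C_0(\Sc_\partial)$ we write $a_{\xi'}(t)=a(\xi',t)$. An arrow $g\in\G$ satisfies $g\nu=\alpha\nu$ and $g\xi'=\lambda\,(g\cdot\xi')+\beta\nu$, with $\alpha,\lambda>0$ and $g\cdot\xi'\in\Sp'$. Hence it acts on $\Sp'\times\R$ by
\begin{equation}\label{cocycle}
g(\xi',t)=\bigl(g\cdot\xi',\,c(g,\xi')t\bigr),\qquad c(g,\xi')t=(\alpha t+\beta)/\lambda .
\end{equation}
Thus $c$ is a continuous cocycle with values in the group $H$ of increasing affine maps of $\R$.

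For $f\in C(\R\cup\{\infty\})$, let $f(D)_+$ be the compression of the Fourier multiplier $f(D)$ to $L^2(\R_+)$. The operators with $f(\infty)=0$ generate a C$^*$-algebra $\tc_0$, whose commutator ideal consists of the compact operators. Put
\[
\wc_0=\diag(\tc_0,0)+{\mathcal K},\qquad{\mathcal K}={\mathcal K}(L^2(\R_+)\oplus\C).
\]
Then $\wc_0/{\mathcal K}\simeq C_0(\R)$ and $K_*(\wc_0)=0$; see \cite[Section 3 and the proof of Lemma 7]{MNS}. The element $h(t)=rt+s$ of $H$ acts trivially on $\C$, and on $L^2(\R_+)$ by $U_h\psi(x)=r^{1/2}e^{isx}\psi(rx)$. Since
\begin{equation}\label{cov}
U_hf(D)_+U_h^*=(f\circ h^{-1})(D)_+,
\end{equation}
$H$ acts continuously on $\wc_0$.

For $f\in C_0(\partial Z)$, let $b(f)$ be the function $\xi'\mapsto\diag(f(\pi\xi'),0)$ on $\Sp'$. Define
\[
\jc=C_0(\Sp',\wc_0),\qquad \mc=\jc+b(C_0(\partial Z)),
\]
where $\G$ acts by $(g\cdot v)(g\cdot\xi')=U_{c(g,\xi')}v(\xi')U_{c(g,\xi')}^*$. Reduction modulo ${\mathcal K}$ is an equivariant surjection $\varsigma:\mc\to C_0(\Sc_\partial)$, with kernel $C_0(\Sp',{\mathcal K})$. The {\em symbol algebra} is
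\[
\Sigma=\{(a,v)\in C_0(\Sc)\oplus\mc;\ a|_{\Sc_\partial}=\varsigma(v)\}.
\]
It fits into two equivariant extensions,
\begin{gather}
0\to C_0(\Si)\to\Sigma\overset{\gamma}{\to}\mc\to0,\label{ext1}\\
0\to C_0(\Sp',{\mathcal K})\to\Sigma\overset{\sigma}{\to}C_0(\Sc)\to0.\label{ext2}
\end{gather}
In (I)--(III) we have $\Sigma\simeq\ac/\kc$ equivariantly (Proposition~\ref{ident}). Multiplication operators give homomorphisms
\[
\mu:C_0(Z)\oplus C_0(\partial Z)\to\Sigma,\quad\mu(f,h)=\diag(f,h),\qquad m(f)=\mu(f,0).
\]
Explicitly, $m(f)=(f\circ\pi,b(f|_{\partial Z}))$ and $\mu(0,h)=(0,\diag(0,h\circ\pi))$.

\subsection{Statement of results and definitions}\label{results}
We work in Le Gall's category $\KG$ of separable $\G$-algebras \cite{LG}. The mapping cone of $f:A\to D$ is
\[
C_f=\{(a,u)\in A\oplus C([0,1],D);\ u(0)=0,\ u(1)=f(a)\},
\]
with the usual maps $\iota:SD\to C_f$ and $q:C_f\to A$. An extension is {\em semisplit} if it has an equivariant, completely positive, contractive section. We use two standard facts \cite[Section 1.1]{BP}, \cite[Section 2]{MN}. Mapping cone sequences make $\KG$ a triangulated category. For a semisplit extension, the inclusion of the ideal into the cone of the quotient map is a $\KG$-equivalence. In particular, the five lemma applies to morphisms of semisplit extensions.

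A {\em theory} is a covariant homological functor $F_0$ from $\KG$ to abelian groups; we put $F_1(A)=F_0(SA)$. It is {\em exact} if the above inclusion is an $F_*$-isomorphism for every extension with nuclear quotient, semisplit or not. The K-theory of the full crossed product $A\rtimes\G$ is exact for every $\G$. That of the reduced crossed product is exact if $\G$ is exact. In (I) we may also insert a coefficient algebra, and in (III) these theories are ordinary K-theory.

Let $Y$ be the space obtained by attaching to $\Sc$ the mapping cylinder of $\pi:\Sc_\partial\to\partial Z$. Theorem~\ref{main} states, with no further hypothesis, that
\[
\Sigma\ \text{ is $\KG$-equivalent to }\ C_0(Y).
\]
So the K-theory of both the full and the reduced crossed product of $\Sigma$ is that of a transformation groupoid.

Let $\dot E=E|_{\dot Z}$. The {\em Euler map} $e:C_0(\dot E)\to C_0(Z)$ is restriction to the zero section followed by extension by zero. For every exact theory, Theorem~\ref{gysin} gives a cyclic exact sequence
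\begin{equation}\label{six}
\cdots\to F_i(C_0(\dot E))\overset{e_*}{\to}F_i(C_0(Z))\overset{m_*}{\to}F_i(\Sigma)\overset{p}{\to}F_{1-i}(C_0(\dot E))\to\cdots.
\end{equation}
If the class $[e]$ vanishes in $\KG$, it yields
\begin{equation}\label{split}
F_i(\Sigma)\simeq F_i(C_0(Z))\oplus F_{1-i}(C_0(\dot E)).
\end{equation}

In Section~\ref{index} we prove, again for every exact theory, that
\begin{equation}\label{ell}
F_i(C_\mu)\simeq F_i(C_0(\dot E))\oplus F_i(C_0(\partial Z)).
\end{equation}
The group $K_0(C_\mu\rtimes\G)$ classifies elliptic symbols up to stable homotopy. In (I)--(III), we show that the index vanishes on its second summand and equals the analytic index of the interior on the first (Theorem~\ref{indexthm}).

Section~\ref{range} determines how far \eqref{formula} extends. Suppose that $X$ is built from handles of index at most $n-k$, with $k\geq1$; for connected $X$ with nonempty boundary one can always take $k=1$. Then \eqref{split} holds for families over a complex of dimension less than $2k$. It also holds for all actions of groups with the Haagerup property that have a classifying complex of dimension less than $2k$. For every $k$, both statements fail in dimension $2k$ (Theorem~\ref{sharp}). In particular, \eqref{formula} passes to the crossed product by any single diffeomorphism, or by any action of a free group, but not to families over a surface. For finite groups, Theorem~\ref{finite} computes the loss of rank from fixed point sets. Section~\ref{compseq} describes the connecting maps of \eqref{ext2}, about which \cite[Section 1.3]{MNS} asks.

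Two things are not claimed. We do not know whether \eqref{six} holds for theories that are not exact, such as the reduced crossed product by a non-exact group; for these we have Theorem~\ref{main}. Also, Theorem~\ref{indexthm} reduces the index to the interior, but gives no cohomological formula for it.

\subsection{Related results}
The structure of $\ac/\kc$ used here, and the role of the vanishing of $K_*(\wc_0)$, are due to \cite{MNS}. The comparison of mapping cones in Section~\ref{kt} follows \cite{MSS1}. For families, Melo, Schick and Schrohe \cite{MSS2} identified $K_*(\Sigma)$ with the K-theory of a commutative subalgebra, proved the index theorem, and noted that the proof of \eqref{formula} breaks down. In case (III), the sequence \eqref{six} for ordinary K-theory is thus essentially contained in their work. Debord and Skandalis \cite[Section 7.4]{DS} found a KK-equivalence with a mapping cone for the symbols of a related calculus along the orbits of a Lie groupoid.

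Problems with shifts were classified for isometric actions by Boltachev and Savin \cite{BS}. The closest result to ours is that of Ewert, Savin and Schrohe \cite{ESS}. They prove \eqref{ell} for $K_0$ and isometric partial actions of amenable groups. They show that the second summand has index zero if the group is, in addition, finitely generated and of polynomial growth. Theorem~\ref{indexthm} needs none of these hypotheses. We construct the splitting differently and do not compare it with theirs. The identification of $\Sigma\rtimes\Gamma$ with the Calkin image of the concrete algebra of problems with shifts, for which \cite{ESS} uses amenability and topological freeness, is a separate matter that we do not address.

Without an invariant metric, the cocycle \eqref{cocycle} is in general nontrivial, and \eqref{ext1} has no evident equivariant section. We deal with the first difficulty by a theorem of Kasparov on solvable groups, and with the second by using \eqref{ext2} instead. Replacing an invariant metric by a triangular structure group is an idea from the work of Connes \cite{C} and of Hilsum and Skandalis \cite{HS} on foliations. Section~\ref{index} is a K-theoretic form of the classical invertibility of parameter-elliptic problems \cite{G}, and is related to the semiclassical approach of \cite{ANS}.

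\section{The action on the symbols}

We call the upper left corner of $\Sigma$ the subalgebra $\Sigma_{11}$ of all $(a,v)$ with $v=\diag(v_{11},0)$.

\begin{lem}\label{section}
The formula $w(a)(\xi')=\diag(a_{\xi'}(D)_+,0)$ defines an equivariant, completely positive, contractive section $w$ of $\varsigma$. The map $\tau(a)=(a,w(a|_{\Sc_\partial}))$ is such a section of $\sigma$, and its range generates $\Sigma_{11}$.
\end{lem}

\pf Every $a\in C_0(\Sc_\partial)$ is the sum of an element of $C_0(\Sp'\times\R)$ and the pullback of some $f\in C_0(\partial Z)$. The map $w$ sends the first term into $\jc$ and the second to $b(f)$. It is a pointwise compression of a homomorphism, hence completely positive, contractive and $C_0(Z)$-linear. Equivariance follows from \eqref{cocycle} and \eqref{cov}.

Let $\Sigma'$ be the algebra generated by the range of $\tau$. Then $\sigma(\Sigma')=C_0(\Sc)$, and $\gamma(\Sigma')$ contains $C_0(\Sp',\tc_0)$. The commutator ideal of $\Sigma'$ lies in $\ker\sigma$, on which $\gamma$ is injective. Its image under $\gamma$ contains the commutator ideal of $C_0(\Sp',\tc_0)$, which is the upper left corner of $\ker\sigma$. Hence $\Sigma'=\Sigma_{11}$. \cqd

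\begin{pro}\label{ident}
For $E=T^*X$, the two principal symbols give an isomorphism $\ac/\kc\simeq\Sigma$. It carries conjugation by $T_\phi$ to the action defined in Section~\ref{symb}, for every diffeomorphism $\phi$ of $X$. For a diffeomorphism between open subsets, the same holds on the corresponding ideals.
\end{pro}

\pf Take a metric which is a product in a collar. Then $\diag(P_+,0)$ has boundary symbol $w(\sigma(P)|_{\Sc_\partial})$. The two symbols map $\ac/\kc$ isometrically into $\Sigma$, by \cite[2.3.4.4, Theorem 1]{RS}. By \cite[Theorems 1 and 2]{MNS}, the boundary symbol has kernel $C_0(\Si)$ on $\ac/\kc$ and image $\mc$. Comparing with \eqref{ext1}, we obtain the isomorphism.

The calculus is invariant under changes of coordinates \cite[Section 2.4]{G}. Let $\delta$ be the automorphism of $\Sigma$ given by conjugation with $T_\phi$, followed by the inverse of the action of Section~\ref{symb}. Principal symbols of pseudodifferential operators transform as functions on the cotangent bundle. Those of operators with the transmission property are dense in $C(\Sc)$ \cite[Theorem 5]{MNS}. So $\delta$ fixes the range of $\tau$, and hence $\Sigma_{11}$. It also fixes the lower right corner $C(\Sp')$.

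On the upper right corner $C(\Sp',L^2(\R_+))$, $\delta$ is therefore a bimodule automorphism. Thus it is multiplication by a function $u$ on $\Sp'$ of modulus one. Let $K$ be a Poisson operator with boundary symbol $k(\xi')(x_n)=e^{-x_n}$. For any Poisson operator, the value of the boundary symbol at $x_n=0$ is the principal symbol of the pseudodifferential operator $\psi\mapsto(K\psi)|_{\partial X}$. Positivity of this value is therefore preserved by conjugation with $T_\phi$. It is preserved by each $U_h$ as well. Hence $u=1$, and $\delta$ is the identity. The argument is local, which gives the last assertion. \cqd

\begin{lem}\label{cont}
The action of $\Diff(X)$ on $\ac$ is continuous in the point-norm topology.
\end{lem}

\pf The algebra $\ac$ is separable, since $\kc$ and $\Sigma$ are. Let $(A_l)$ be a dense sequence, and fix $A\in\ac$ and $\epsilon>0$. The sets $\{\phi;\ \|T_\phi AT_\phi^*-A_l\|\leq\epsilon\}$ cover the Polish group $\Diff(X)$. They are closed, because $\phi\mapsto T_\phi$ is strongly continuous. By Baire's theorem one of them has an interior point. Translating, we get $\|T_\phi AT_\phi^*-A\|\leq2\epsilon$ for $\phi$ near the identity. \cqd

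Thus $\ac$ is a $\G$-algebra in (I) and (III), and in all three cases $\ac/\kc\simeq\Sigma$ as $\G$-algebras.

\section{The KK-class of $\Sigma$}

\begin{lem}\label{contract}
Let $L$ be a simply connected solvable Lie group, and $D$ a separable $L$-algebra with $KK(D,D)=0$. Let $W$ be a second countable locally compact $\G$-space and $c:\G\ltimes W\to L$ a continuous cocycle. Then $C_0(W,D)$, with the action twisted by $c$, is a zero object of $\KG$.
\end{lem}

\pf For an amenable almost connected group, restriction to a maximal compact subgroup is an isomorphism on equivariant KK-groups \cite[Corollary 5.7 and Theorem 5.9]{K}. For the case needed here, see also \cite[Proposition A.11]{AAS}. The maximal compact subgroup of $L$ is trivial, so the identity of $D$ vanishes in $KK^L(D,D)$.

Pullback along $c$ is a functor $KK^L\to KK^{\G\ltimes W}$ \cite{LG}. Follow it by the forgetful functor to $\KG$. The composition is additive and sends $D$ to the twisted algebra $C_0(W,D)$. Hence the identity of this algebra vanishes. \cqd

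Let $\overline E=E\sqcup\Sp$ be the fiberwise radial compactification of $E$. The linear action of $\G$ extends to it continuously.

\begin{cor}\label{two}
The algebra $\jc$ is zero in $\KG$. The homomorphisms $b:C_0(\partial Z)\to\mc$ and $\pi^*:C_0(Z)\to C_0(\overline E)$ are $\KG$-equivalences. The same holds for $\pi^*$ over $\dot Z$ and over $\partial Z$.
\end{cor}

\pf The algebra $\wc_0$ is of type I and has vanishing K-theory. So $KK(\wc_0,\wc_0)=0$, by the universal coefficient theorem \cite[23.1.1]{Bl}. Lemma~\ref{contract}, with $L=H$, gives the first claim. The extension $0\to\jc\to\mc\to C_0(\partial Z)\to0$ is split by $b$, so $b$ is an equivalence.

Restriction to the zero section is a left inverse of $\pi^*$. In polar coordinates, its kernel is $C_0(\Sp,C_0(0,\infty])$. Here $\G$ acts through the cocycle $(g,\xi)\mapsto|g\xi|/|\xi|$ and the dilation action of the positive reals on $(0,\infty]$. Since $C_0(0,\infty]$ is contractible, Lemma~\ref{contract} applies again. \cqd

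\begin{thm}\label{main}
There is a $\KG$-equivalence between $\Sigma$ and $C_0(Y)$. It carries $m$ to the pullback of functions under the projection $Y\to Z$.
\end{thm}

\pf For an equivariant homomorphism $f:D\to C_0(\Sc_\partial)$, let $\pc(f)$ be the algebra of all
\[
(a,u,d)\in C_0(\Sc)\oplus C([0,1],C_0(\Sc_\partial))\oplus D\quad\text{with}\quad u(0)=a|_{\Sc_\partial},\ \ u(1)=f(d).
\]
Since $\varsigma b=\pi^*$, we have $\pc(\varsigma b)=C_0(Y)$. Consider
\[
C_0(Y)=\pc(\varsigma b)\overset{\alpha}{\longrightarrow}\pc(\varsigma)\overset{\beta}{\longleftarrow}\Sigma,
\]
where $\alpha(a,u,d)=(a,u,b(d))$ and $\beta(a,v)=(a,\varsigma(v),v)$, the middle entry being a constant path.

For any $f$, the extension
\[
0\to SC_0(\Sc_\partial)\to\pc(f)\to C_0(\Sc)\oplus D\to0
\]
is semisplit, by means of the path $u(t)=(1-t)a|_{\Sc_\partial}+tf(d)$. The map $\alpha$ is the identity on these ideals and induces ${\rm id}\oplus b$ on the quotients. By Corollary~\ref{two}, it is an equivalence.

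The map $\beta$ is a morphism from the extension \eqref{ext2} to
\[
0\to C_\varsigma\to\pc(\varsigma)\to C_0(\Sc)\to0,
\]
and is the identity on the quotients. By Lemma~\ref{section}, these extensions are semisplit, with sections $\tau$ and $\beta\tau$. On the ideals, $\beta$ is the inclusion of $\ker\varsigma$ into $C_\varsigma$. This is an equivalence, because $\varsigma$ has the section $w$. Hence $\beta$ is an equivalence.

Finally, $\beta m$ equals $\alpha$ composed with the pullback $C_0(Z)\to C_0(Y)$. \cqd

\section{K-Theory}\label{kt}

Let $m_0:C_0(\dot Z)\to C_0(\Si)$ be the restriction of $m$, and let $\rho:C_0(\overline E|_{\dot Z})\to C_0(\Si)$ be restriction to the sphere at infinity. There are homomorphisms
\begin{equation}\label{zigzag}
C_0(\dot E)\overset{j_1}{\longrightarrow}C_\rho\overset{j_2}{\longleftarrow}C_{m_0}\overset{j_3}{\longrightarrow}C_m .
\end{equation}
Here $j_1$ is the inclusion of $\ker\rho$, $j_2(f,u)=(\pi^*f,u)$, and $j_3$ is the inclusion. By Corollary~\ref{two} and the five lemma, $j_2$ is a $\KG$-equivalence. Put
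\[
\theta=j_3\,j_2^{-1}j_1\in\KG(C_0(\dot E),C_m).
\]

\begin{lem}\label{theta}
We have $q\theta=[e]$. For every exact theory, $j_1$, $j_3$ and $\theta$ are $F_*$-isomorphisms.
\end{lem}

\pf Let $z:C_\rho\to C_0(Z)$ send $(f,u)$ to the restriction of $f$ to the zero section, extended by zero. Then $zj_2=qj_3$ and $zj_1=e$, so $q\theta=[e]$.

The map $j_1$ is an $F_*$-isomorphism by the definition of exactness. By \eqref{ext1}, there is an extension $0\to C_{m_0}\to C_m\to C_b\to0$. Its quotient is nuclear, and is zero in $\KG$ by Corollary~\ref{two}. So $j_3$ is an $F_*$-isomorphism too. \cqd

Put $\partial\overline E=\overline E\setminus\dot E=\Sp\cup\overline E|_{\partial Z}$. For $E=T^*X$, this is the full boundary of the coball bundle, a closed topological manifold of dimension $2n-1$.

\begin{thm}\label{gysin}
Let $F$ be an exact theory. Then $F_i(\Sigma)\simeq F_i(C_0(\partial\overline E))$, and there is an exact sequence \eqref{six}; both are natural in $F$. If $[e]=0$ in $\KG(C_0(\dot E),C_0(Z))$, then $m_*$ is injective, $p$ has a right inverse, and \eqref{split} holds.
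\end{thm}

\pf As in \cite{MSS2}, let ${\mathfrak B}\subset C_0(\Sp)$ consist of the functions that are constant on each fiber over $\partial Z$. It is an extension of $C_0(\partial Z)$ by $C_0(\Si)$. It embeds in $\Sigma$ and in $C_0(\partial\overline E)$, which are extensions of $\mc$ and of $C_0(\overline E|_{\partial Z})$ by the same ideal. The maps induced on the quotients are $b$ and $\pi^*$. By Corollary~\ref{two} and the five lemma, both embeddings are $F_*$-isomorphisms.

Next apply $F$ to the mapping cone sequence
\[
S\Sigma\overset{\iota}{\to}C_m\overset{q}{\to}C_0(Z)\overset{m}{\to}\Sigma .
\]
By Lemma~\ref{theta}, the result is \eqref{six}, with $p=\theta_*^{-1}\iota_*$.

If $[e]=0$, then $q\theta=0$. Applying $\KG(C_0(\dot E),\cdot)$ to the same sequence, we find $s\in\KG(C_0(\dot E),S\Sigma)$ with $\iota s=\theta$. Then $ps_*$ is the identity, and $m_*$ is injective because $e_*=0$. \cqd

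For a compact group $\Gamma$, the condition $[e]=0$ is also necessary for $m_*$ to be injective in all exact theories. Indeed, $KK^\Gamma(C_0(\dot E),\cdot)$ is exact, since completely positive sections can be averaged. In this theory $[e]=e_*(1)$ lies in the kernel of $m_*$.

\section{Elliptic problems and the index}\label{index}

Let $\hat E=E\oplus\R$, with the trivial action on $\R$, the product metric, and the same line bundle $N$. The reflection of $\R$ acts on the symbol algebra of $\hat E$ and commutes with $\G$. Let $\hat\Sigma$ be its fixed point algebra, and denote by $\hat m$ and $\hat\mu$ the multiplication maps into it. Restriction of symbols to $E\oplus0$ is an equivariant homomorphism $\res:\hat\Sigma\to\Sigma$, with $\res\circ\hat\mu=\mu$. The elements of $\hat\Sigma$ are symbols with a parameter.

\begin{lem}\label{param}
The map $\hat m:C_0(Z)\to\hat\Sigma$ is an $F_*$-isomorphism for every exact theory.
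\end{lem}

\pf Modulo the reflection, the bundle of rays in $E\oplus\R$ is $\overline E$, and that in $E'\oplus\R$ is $\overline{E'}$. The cocycle \eqref{cocycle} for $\hat E$ is invariant under the reflection, so it descends to $\overline{E'}$. Taking fixed points in \eqref{ext1}, we get
\[
0\to C_0(\overline E|_{\dot Z})\to\hat\Sigma\to C_0(\overline{E'},\wc_0)+b(C_0(\partial Z))\to0 .
\]
The map $\hat m$ is a morphism from $0\to C_0(\dot Z)\to C_0(Z)\to C_0(\partial Z)\to0$ to this extension. On the ideals it is $\pi^*$, an equivalence by Corollary~\ref{two}. On the quotients it is an equivalence because $C_0(\overline{E'},\wc_0)$ is zero in $\KG$, by Lemma~\ref{contract}. Now use the five lemma. \cqd

We next define the index, taking $F_i(A)=K_i(A\rtimes\G)$. In (I) and (III), $\mu$ lifts to the equivariant representation by multiplication operators in $\ac$. So $C_\mu$ maps to the cone of $\ac\to\Sigma$, and we obtain
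\[
\Ind:F_0(C_\mu)\to F_0(\kc).
\]
The target is $K_0(C^*\Gamma)$ in (I), and $K^0(B)$ in (III).

In (II), the partial isometries $T_g$ are covariant for the multiplication operators. By Proposition~\ref{ident}, they are also covariant for $\Sigma$ in the Calkin algebra. So $C_\mu\rtimes\G$ maps to the cone of ${\mathcal L}(\hc)\to{\mathcal L}(\hc)/\kc$. This gives the Fredholm index $\Ind:F_0(C_\mu)\to K_0(\kc)=\Z$.

The restriction of $\Ind$ to $F_0(C_{m_0})$ involves only pseudodifferential operators on $\dot X$ which are multiplication operators at infinity. The isomorphism $F_0(C_{m_0})\simeq F_0(C_0(\dot E))$ given by \eqref{zigzag} is the difference construction. The resulting map on $F_0(C_0(\dot E))$ is the {\em analytic index of the interior}, which we denote by $\ind$.

Let $O(2)$ act on the second factor of $X\times S^1$, and let $\hat\ac$ be the algebra of $O(2)$-invariant elements in the Boutet de Monvel algebra of $X\times S^1$. An invariant operator $A$ acts on $\hc\otimes e^{\pm ij\vartheta}$ through an operator $A_j$ on $\hc$, for each integer $j\geq0$. The invariant compact operators form $\hat\kc=\bigoplus_{j\geq0}\kc$. Taking invariants under a compact group is exact, so $\hat\ac/\hat\kc=\hat\Sigma$.

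\begin{lem}\label{modes}
For $A\in\hat\ac$ and every $j$, the operator $A_j$ belongs to $\ac$. Its class in $\Sigma$ is the image under $\res$ of the class of $A$.
\end{lem}

\pf By averaging and continuity, we may assume that $A$ is an invariant operator of the calculus. In product coordinates, the symbols of its entries do not depend on $\vartheta$. Up to a smoothing operator, applying $A$ to $u\otimes e^{ij\vartheta}$ amounts to setting the covariable $\eta$ of $\vartheta$ equal to $j$ in these symbols. Expand each homogeneous term by Taylor's formula at $\eta=0$. Every $\eta$-derivative lowers the order by one, and preserves the class and the transmission condition. So we obtain classical symbols of order and class zero on $X$, whose leading terms are those of $A$ at $\eta=0$. \cqd

\begin{thm}\label{indexthm}
For every exact theory there is a natural isomorphism \eqref{ell}, whose first summand is embedded by $\theta$. In the cases {\rm(I)--(III)}, with $F_i(A)=K_i(A\rtimes\G)$, the map $\Ind$ equals $\ind$ on the first summand and vanishes on the second. In {\rm(I)} and {\rm(III)}, the connecting map $F_1(\Sigma)\to F_0(\kc)$ of $\ac$ equals $\ind\circ\,p$.
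\end{thm}

\pf Projection to the summand $C_0(\partial Z)$ of the domain of $\mu$ gives extensions
\[
0\to C_m\to C_\mu\overset{\kappa}{\to}C_0(\partial Z)\to0,\qquad
0\to C_{\hat m}\to C_{\hat\mu}\overset{\hat\kappa}{\to}C_0(\partial Z)\to0 .
\]
The map $\res$ induces a morphism from the second to the first, which is the identity on the quotients. By Lemma~\ref{param}, $F_*(C_{\hat m})=0$, so $\hat\kappa_*$ is invertible. Therefore $\res_*\hat\kappa_*^{-1}$ is a right inverse of $\kappa_*$. Together with Lemma~\ref{theta}, this proves \eqref{ell}. The second summand is $\res_*F_i(C_{\hat\mu})$.

The statement on the first summand holds because $\theta$ factors through $C_{m_0}$. The connecting map of $\ac$ is the composition of $\iota_*:F_0(S\Sigma)\to F_0(C_m)$ with $\Ind$. Since $\iota_*=\theta_*p$, it equals $\ind\circ\,p$.

It remains to show that $\Ind(\res_*x)=0$ for $x\in F_0(C_{\hat\mu})$. In (I) and (III), the extension $0\to\hat\kc\to\hat\ac\to\hat\Sigma\to0$ gives an index
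\[
\widehat{\Ind}(x)\in F_0(\hat\kc)=\bigoplus_{j\geq0}F_0(\kc).
\]
In (II) we use the algebra $\hat{\mathcal L}$ of all bounded $O(2)$-invariant operators, and the quotient map $\hat{\mathcal L}\to\hat{\mathcal L}/\hat\kc$. This gives $\widehat{\Ind}(x)\in K_0(\hat\kc)=\bigoplus_{j\geq0}\Z$.

For each $j$, the homomorphism $A\mapsto A_j$ respects the multiplication operators and the operators $T_g$. By Lemma~\ref{modes}, it induces $\res$ on symbols. By naturality, the $j$-th component of $\widehat{\Ind}(x)$ is $\Ind(\res_*x)$, for every $j$. Only finitely many components are nonzero, so $\Ind(\res_*x)=0$. \cqd

\section{The range of the direct sum formula}\label{range}

In this section, $X$ has a handle decomposition whose handles have index at most $n-k$, with $k\geq1$. A connected manifold with nonempty boundary has a decomposition without $n$-handles, so it satisfies this condition with $k=1$.

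Let $Q$ be the one-point compactification of $T^*\dot X$. The homomorphisms $C_0(T^*\dot X)\to C(X)$ are the points of the space $\Map(X,Q)$ of continuous maps. Both $e$ and $0$ are fixed by the action of $\Diff(X)$ on this space.

\begin{lem}\label{conn}
The space $\Map(X,Q)$ is $(2k-1)$-connected.
\end{lem}

\pf The manifold $X$ is homotopy equivalent to a complex of dimension at most $n-k$. By the dual handle decomposition, $(X,\partial X)$ is homotopy equivalent to a relative complex whose cells have dimension at least $k$. The space $Q$ is the Thom space of the rank $n$ bundle $T^*X$ over this pair. Apart from the base point, its cells therefore have dimension at least $n+k$, and $Q$ is $(n+k-1)$-connected.

For $j\leq2k-1$, the space $S^j\times X$ is homotopy equivalent to a complex of dimension at most $n+k-1$. So every map from it to $Q$ is null-homotopic. \cqd

\begin{lem}\label{count}
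Suppose that $F_*(C_0(Z))$ and $F_*(C_0(\dot E))$ are finitely generated and that $e_*\neq0$. Then, for at least one $i$, the two sides of \eqref{split} are not isomorphic.
\end{lem}

\pf Summing over both degrees, \eqref{six} gives an exact sequence
\[
0\to\coker e_*\to F_*(\Sigma)\to\ker e_*\to0 .
\]
If the image of $e_*$ is infinite, $F_*(\Sigma)$ has smaller rank than $F_*(C_0(Z))\oplus F_*(C_0(\dot E))$. If it is finite, the torsion subgroup of $\coker e_*$ has smaller order than that of $F_*(C_0(Z))$. The torsion subgroup of $F_*(\Sigma)$ then has smaller order than that of the direct sum. \cqd

\begin{thm}\label{sharp}
We have $[e]=0$, and hence \eqref{split} for every exact theory, in each of the following cases.
\begin{itemize}
\item[(a)] $Z\to B$ is any family with fiber $X$ over a finite CW complex of dimension less than $2k$.
\item[(b)] $\Gamma$ is a countable group with the Haagerup property, it has a locally finite classifying complex of dimension less than $2k$, and it acts on $X$ by arbitrary diffeomorphisms. Countable free groups satisfy this for every $k$.
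\end{itemize}
For every $k\geq1$, both assertions become false if the dimension $2k$ is allowed.
\end{thm}

\pf (a) Form the bundle over $B$ associated with $Z$ whose fiber is $\Map(X,Q)$. It has the sections $e$ and $0$. We construct a homotopy of sections between them, cell by cell. The obstruction over a $d$-cell lies in $\pi_d\Map(X,Q)$, which vanishes by Lemma~\ref{conn}. The result is a $C(B)$-linear homotopy of homomorphisms from $e$ to $0$.

(b) Let $E\Gamma$ be the universal cover of the classifying complex. The same induction gives a $\Gamma$-map $E\Gamma\times[0,1]\to\Map(X,Q)$ with the constant values $e$ and $0$ at the two ends. Thus ${\rm id}_{C_0(E\Gamma)}\otimes e$ is equivariantly and $C_0(E\Gamma)$-linearly homotopic to zero.

By the theorem of Higson and Kasparov \cite{HK}, there are a proper $\Gamma$-algebra ${\mathcal P}$ and classes in $KK^\Gamma(\C,{\mathcal P})$ and $KK^\Gamma({\mathcal P},\C)$ whose product is $1\in KK^\Gamma(\C,\C)$. Since $\Gamma$ is torsion free, $E\Gamma$ is its universal proper space, and ${\mathcal P}$ is an algebra over $E\Gamma$. Tensoring the homotopy with ${\mathcal P}$ over $E\Gamma$ gives $1_{\mathcal P}\otimes[e]=0$. Composing with the two classes, we get $[e]=0$. A countable free group has the Haagerup property and is the fundamental group of a locally finite graph.

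We turn to optimality. The Klein bottle $M=\R P^2\#\R P^2$ carries a real line bundle $\ell$ with $w_1(\ell)^2\neq0$. The first Chern class of $L=\ell\otimes\C$ reduces to $w_1(\ell)^2$ modulo two. Hence $1-L$ generates the torsion subgroup of $K^0(M)=\Z\oplus\Z/2$.

Let $B=M^k$, a closed aspherical manifold of dimension $2k$ with amenable fundamental group $\Gamma$. Let $\ell_j$ and $L_j$ be the pullbacks of $\ell$ and $L$ from the $j$-th factor, and put $V=\ell_1\oplus\cdots\oplus\ell_k$. The K\"unneth sequence splits \cite[23.1.3]{Bl}, so $K^0(M)^{\otimes k}$ is a direct summand of $K^0(B)$. Therefore
\[
y=(1-L_1)\cdots(1-L_k)\in K^0(B)
\]
has order two.

Take $X=D^k\times\C P^2$. Its dimension is $n=k+4$, and its handles have index at most $4=n-k$. Let $\Gamma$ act on $D^k$ by the sign changes that define the bundles $\ell_j$, and trivially on $\C P^2$. The associated flat family over $B$ is $Z=D(V)\times\C P^2$, where $D(V)$ is the disk bundle.

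The space $\dot E$ is homeomorphic to the complex vector bundle $(V\otimes\C)\times T^*\C P^2$ over $B\times\C P^2$. Under the homotopy equivalence $Z\simeq B\times\C P^2$, the map $e_*$ is restriction to the zero section of this bundle. It sends the Thom class to its Euler class, which is $\pm3\,y\,x^2$. Here $1,x,x^2$ is the usual basis of $K^0(B\times\C P^2)$ over $K^0(B)$, and $3$ is the Euler characteristic of $\C P^2$. This class is nonzero. By Lemma~\ref{count}, \eqref{split} fails for the ordinary K-theory of this family.

For the action of $\Gamma$ on $X$, use the exact theory $F_i(A)=K_i((A\otimes C_0(E\Gamma))\rtimes\Gamma)$. The group acts freely and properly on $E\Gamma$. By Morita equivalence, $e_*$ is therefore the map just computed, and Lemma~\ref{count} applies again. \cqd

\section{Finite groups}

Let a finite group $\Gamma$ act smoothly on an arbitrary $X$. Consider the pairs $(g,M)$, where $g\in\Gamma$ and $M$ is a component of the fixed point set $X^g$. The group acts on them by $h(g,M)=(hgh^{-1},hM)$. Call a pair {\em essential} if $M$ is closed and orientable, $\chi(M)\neq0$, and the stabilizer of the pair preserves the orientation of $M$. An isolated fixed point always gives an essential pair. Let $r$ be the number of orbits of essential pairs.

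\begin{thm}\label{finite}
For $i=0,1$,
\[
\rank K_i(\Sigma\rtimes\Gamma)=\rank K^i_\Gamma(X)+\rank K^{1-i}_\Gamma(T^*\dot X)-r .
\]
In particular, the direct sum formula holds rationally if and only if there is no essential pair.
\end{thm}

\pf By Atiyah and Segal \cite{AS}, the Chern character gives a natural isomorphism
\[
K_\Gamma^*(W)\otimes\C\simeq\Bigl(\bigoplus_{g\in\Gamma}H^*_c(W^g;\C)\Bigr)^\Gamma
\]
for $W=X$ and for $W=T^*\dot X$. An invariant metric identifies $(T^*\dot X)^g$ with the cotangent bundle of the interior of $X^g$. Hence $e_*$ becomes the invariant part of the sum, over all pairs $(g,M)$, of the Euler maps
\[
H^j_c(T^*\dot M;\C)\to H^j(M;\C).
\]

Let $d=\dim M$. The source vanishes for $j<d$. The target vanishes for $j>d$, and also for $j=d$ unless $M$ is closed and orientable. In that case both spaces are lines for $j=d$, and the Thom class maps to $\chi(M)$ times the orientation class. The stabilizer of $(g,M)$ acts on both lines by the orientation character. Finally, $\chi(M)\neq0$ forces $d$ to be even. So $e_*$ has rank $r$ in degree $0$ and rank $0$ in degree $1$. The claim follows from \eqref{six}. \cqd

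For example, let $\Gamma=\Z/l$ rotate the disk, with $l\geq2$. Then $r=l-1$. The space $\partial\overline E$ is a three-sphere on which $\Gamma$ acts freely, with a lens space as quotient. Theorem~\ref{gysin} gives
\[
K_0(\Sigma\rtimes\Gamma)\simeq\Z\oplus\Z/l,\qquad K_1(\Sigma\rtimes\Gamma)\simeq\Z,
\]
whereas the right-hand side of \eqref{split} is $\Z^l$ in both degrees.

\section{Composition sequence}\label{compseq}

We return to the generality of Section~\ref{symb}. The extension
\[
0\to C_0(\Sp'\times\R)\to C_0(\Sc_\partial)\to C_0(\partial Z)\to0
\]
is split by $\pi^*$. Let $\varpi\in\KG(C_0(\Sc_\partial),C_0(\Sp'\times\R))$ be the resulting projection. Let $\delta$ be the boundary class of the semisplit extension
\[
0\to C_0(\Sp',{\mathcal K})\to\jc\to C_0(\Sp'\times\R)\to0 .
\]

\begin{pro}
The class $\delta$ is invertible. The boundary class of \eqref{ext2} is restriction to $\Sc_\partial$, followed by $\varpi$ and then by $\delta$.
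\end{pro}

\pf The class $\delta$ is invertible because $\jc$ is zero in $\KG$. The map $\gamma$ is a morphism from \eqref{ext2} to the extension defined by $\varsigma$, and is the identity on the ideals. So the boundary class of \eqref{ext2} is restriction followed by the boundary class of $\varsigma$. By naturality, the latter equals $\delta$ on the summand $C_0(\Sp'\times\R)$. It vanishes on the summand $C_0(\partial Z)$, since $\pi^*$ lifts to the homomorphism $b$. \cqd

\end{document}
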